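\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Gauge Boson Mass and Asymptotic Freedom
in the Large $N$ Flag Manifold Sigma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear sigma models on flag manifolds with a general invariant
metric and torsion in 1+1 dimensions. We compute the large $N$ propagators of
the off-diagonal gauge bosons to all orders in momentum, including their mixing
with the Lagrange multipliers. We obtain a closed equation for the pole mass,
with necessary and sufficient conditions for the pole to exist and for tachyons
and ghosts to be absent. The purely radiative mass lies between $1.199$ and
$\sqrt2$ times the mass splitting of the scalars, and it equals the splitting in
2+1 dimensions. For two coupled sectors, one-loop asymptotic freedom at finite
$N$ rules out both the purely radiative theory and the non-Abelian ultraviolet
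fixed point. It imposes a sharp lower bound on the gauge boson mass, which sets
in as the square root of the splitting.
\end{abstract}

\maketitle

The large-$N$ nonlinear sigma models (NLSM's) are among the few field theories
in which the dynamical generation of gauge bosons can be followed analytically.
For complex projective spaces \cite{dadda,witten} and Grassmann manifolds
\cite{grass} these bosons are massless. Flag manifolds, which also arise in
$SU(N)$ spin chains \cite{abw}, admit several invariant metric and torsion
couplings \cite{oss}, and some of their gauge bosons can become massive.

Itoh, Oh, and Ryou \cite{ior} discovered this effect on
$U(N)/U(1)\times U(1)\times U(N-2)$. Their model generates two scalar masses
$m_1$ and $m_2$, and the off-diagonal gauge boson $C$ acquires a radiative mass
which vanishes at the self-dual point $m_1=m_2$. They also found that the
ultraviolet (UV) flow approaches an enhanced $U(2)$ symmetry. Their mass formula
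keeps two terms of the derivative expansion and omits the fluctuations of the
Lagrange multipliers. In 2+1 dimensions the same truncation gave a tachyonic
scalar mode, whose fate was left open \cite{ior2}. Later large-$N$ work treated
the gap equations on an interval \cite{pav} and a special classically integrable
flag model \cite{bykov}. The full vector pole is known in the Abelian massive
$CP^{N-1}$ model \cite{massive}, which has a single scalar mass and no mixing.

In this paper we remove both approximations, and we do so for any number of
sectors with general metric and torsion. The result is the pole equation
(\ref{pole}) and the existence condition (\ref{disk}). It shows that the formula
of Ref.~\cite{ior} is a strict upper bound, that the $C$ boson dissolves at a
finite mass ratio, and that the tachyon of Ref.~\cite{ior2} is absent. We then
ask which of the two-sector theories are limits of asymptotically free theories
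at finite $N$. At one loop the answer excludes the purely radiative model and
leads to the lower bound (\ref{lower}) on the mass.

Let $Z$ be an $N\times n$ complex matrix whose columns are grouped into blocks
of sizes $n_1,\dots,n_q$. These sizes are fixed as $N\to\infty$, and we put
$n_0=N-n$. We take the Euclidean Lagrangian
\begin{equation}
{\cal L}={\rm tr}\left[(D_\mu Z)^\dagger D_\mu Z+\lambda(Z^\dagger Z-R)\right]
+\frac{N}{2\pi}\sum_{a<b}{\rm tr}\left[C^{ab\dagger}_\mu
(\kappa_{ab}\delta_{\mu\nu}+\eta_{ab}\epsilon_{\mu\nu})C^{ab}_\nu\right],
\label{lag}
\end{equation}
where $D_\mu Z=\partial_\mu Z+iZA_\mu$ and $C^{ab}_\mu$ are the off-diagonal
blocks of the Hermitian $n\times n$ gauge field $A_\mu$. The matrix $R$ is
diagonal and equals $x_a>0$ on the block $a$. The local symmetry is
$\prod_aU(n_a)$. We call the theory purely radiative when $\kappa=\eta=0$. The
model of Ref.~\cite{ior} is the purely radiative one with $q=2$, $n_1=n_2=1$,
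and $x_a=1/g_a^2$.

To identify the target space, we write $ZR^{-1/2}$ as $n$ columns of a unitary
matrix $g$ and set $j=g^\dagger dg$. A pair of blocks contributes
$|\sqrt{x_b}\,j^{ab}+i\sqrt{x_a}\,C^{ab}|^2
+|\sqrt{x_a}\,j^{ab}+i\sqrt{x_b}\,C^{ab}|^2$ to the kinetic term.
Eliminating $A_\mu$ and using $\epsilon^2=-1$, we obtain
\begin{equation}
{\cal L}=\sum_ax_a\,{\rm tr}\,j^{0a\dagger}_\mu j^{0a}_\mu
+\sum_{a<b}{\rm tr}\left[j^{ab\dagger}_\mu
(y_{ab}\delta_{\mu\nu}+h_{ab}\epsilon_{\mu\nu})j^{ab}_\nu\right],
\label{geom}
\end{equation}
where, for each pair,
\begin{equation}
w\equiv y+ih=\frac{\delta^2+s\xi}{s+\xi},\qquad
s=x_a+x_b,\quad \delta=x_a-x_b,\quad \xi=\frac{N}{2\pi}(\kappa+i\eta).
\label{moebius}
\end{equation}
Equation (\ref{geom}) is the general invariant NLSM on $U(N)/\prod_{a=0}^qU(n_a)$,
apart from $\theta$ terms \cite{oss}, which we set to zero. The map
$\xi\mapsto w$ is invertible, with $w=s$ corresponding to $\xi=\infty$. The
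Gaussian integral over $C$ converges for $s+{\rm Re}\,\xi>0$, that is, for $y<s$.

Integration over $Z$ gives $N\,{\rm Tr}\ln(-D^2+\lambda)$, which we regularize
in a $U(n)$ gauge invariant way. For $A_\mu=0$ and constant $\lambda$, the gap
equation is $R=NG(\lambda)$ with
$G(m^2)=\int_l(l^2+m^2)^{-1}=(4\pi)^{-1}\ln(\Lambda^2/m^2)$ and
$\int_l\equiv\int d^2l/(2\pi)^2$. Its unique solution is diagonal,
\begin{equation}
\lambda_a=m_a^2,\qquad m_a=\Lambda\exp(-2\pi x_a/N).
\label{gap}
\end{equation}
We take the continuum limit at fixed $m_a$, $\kappa_{ab}$, and $\eta_{ab}$.

Let us expand about this saddle point. Different pairs of blocks decouple at
quadratic order, and the diagonal blocks give the usual massless gauge fields.
We therefore fix one pair, call its masses $m_1\geq m_2$, and define
\begin{equation}
u=\ln\frac{m_1}{m_2}=\frac{2\pi}{N}|\delta|,\qquad
\Delta=m_1^2-m_2^2,\qquad z=p^2 .
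\end{equation}
Let $C_\mu$ and $\sigma$ be corresponding off-diagonal elements of $A_\mu$ and
$\lambda$. The determinant contributes
\begin{equation}
S^{(2)}=N\int_p\left\{(G_1+G_2)\bar C_\mu C_\mu
-\int_l\frac{[\bar\sigma-(2l+p)\cdot\bar C][\sigma-(2l+p)\cdot C]}
{{\cal D}_1{\cal D}_2}\right\},
\end{equation}
where $G_a=G(m_a^2)$, ${\cal D}_1=(l+p)^2+m_1^2$, and ${\cal D}_2=l^2+m_2^2$.
We introduce
\begin{equation}
B(z)=\int_l\frac1{{\cal D}_1{\cal D}_2}=\frac1{4\pi}\int_0^1\frac{d\alpha}{K},
\qquad K=\alpha m_1^2+(1-\alpha)m_2^2+\alpha(1-\alpha)z,
\end{equation}
and $B_0=B(0)$. From $(2l+p)\cdot p={\cal D}_1-{\cal D}_2-\Delta$ and
$G_2-G_1=\Delta B_0$ we have
\begin{equation}
\int_l\frac{(2l+p)\cdot p}{{\cal D}_1{\cal D}_2}=\Delta(B_0-B),\qquad
\int_l\frac{[(2l+p)\cdot p]^2}{{\cal D}_1{\cal D}_2}
=z(G_1+G_2)-\Delta^2(B_0-B).
\end{equation}
In terms of the transverse and longitudinal components of $C_\mu$, this gives
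\begin{equation}
S^{(2)}=N\int_p\left\{\Pi_T|C_T|^2
+(B_0-B)\left[\frac{\Delta^2}{z}|C_L|^2
+\frac{\Delta}{\sqrt z}(\bar\sigma C_L+\bar C_L\sigma)\right]
-B\bar\sigma\sigma\right\},
\label{quad}
\end{equation}
with $\Pi_T=G_1+G_2-2\int_0^1d\alpha\,G(K)$. The terms without $\sigma$ agree
with Ref.~\cite{ior}, but the mixing term is of the same order in $N$. We
integrate $\sigma$ along the imaginary direction as usual and add the last term
of Eq.~(\ref{lag}). The kernel for $(C_T,C_L)$ becomes
\begin{equation}
\frac{N}{2\pi}\begin{pmatrix}\Gamma_T&\eta\\-\eta&\Gamma_L\end{pmatrix},\qquad
\Gamma_T=\kappa+\int_0^1d\alpha\,\ln\frac{K}{m_1m_2},\qquad
\Gamma_L=\kappa+2\pi\Delta^2B_0\,\frac{B_0-B}{zB}.
\label{kernel}
\end{equation}
At zero momentum $\Gamma_T(0)=\Gamma_L(0)=\kappa+u\coth u-1$, so the transverse
and longitudinal projectors introduce no pole there. The spectrum is given by
the zeros of the full determinant, which is proportional to
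$B(\Gamma_T\Gamma_L+\eta^2)$.

We now locate all of these zeros. We write $K=\alpha(1-\alpha)(z+\omega)$, where
\begin{equation}
\omega=\frac{m_1^2}{1-\alpha}+\frac{m_2^2}{\alpha}\geq\omega_0\equiv(m_1+m_2)^2 .
\end{equation}
All functions are analytic in the plane cut along $z\leq-\omega_0$. The bubble
$B$ is a positive superposition of the functions $1/(z+\omega)$, so it has no
zero in this plane. Let $\langle\cdots\rangle$ be the average with weight
proportional to $d\alpha/K|_{z=0}$, and put
$I=\langle(z+\omega)^{-1}\rangle$ and $E=I^{-1}-z$. Then $B_0-B=zB_0I$ and
$B=B_0IE$, so that
\begin{equation}
\Gamma_L=\kappa+\frac{2\pi\Delta^2B_0}{E},\qquad
{\rm Im}\,E=\left[\frac{\langle|z+\omega|^{-2}\rangle}{|I|^2}-1\right]{\rm Im}\,z .
\label{herglotz}
\end{equation}
The bracket is positive by the Schwarz inequality. For real $z>-\omega_0$ it
equals $E'$, and $E>0$ there because $B$ and $I$ are positive.

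Suppose first that $\kappa\geq0$ and $(\kappa,u)\neq(0,0)$.
Equation (\ref{herglotz}) shows that $\Gamma_L$ has no zero in the cut plane,
that ${\rm Im}\,\Gamma_L\leq0$ for ${\rm Im}\,z>0$, and that $\Gamma_L$ is
positive and nonincreasing on the real axis. On the other hand,
${\rm Im}\,\Gamma_T=\int d\alpha\,\arg(z+\omega)>0$ in the upper half plane, and
$\Gamma_T'>0$ on the real axis. The inverse transverse propagator
\begin{equation}
F=\Gamma_T+\eta^2/\Gamma_L
\end{equation}
thus obeys ${\rm Im}\,F>0$ for ${\rm Im}\,z>0$, $F'>0$ for $z>-\omega_0$, and
$F(0)>0$. Hence the determinant has at most one zero. It is simple, it lies at
$z=-M^2$ with $0<M<m_1+m_2$, and its residue $1/F'$ has the sign of a physical
vector particle. If $\kappa=u=0$ and $\eta\neq0$, there is no zero. The remaining
point $\kappa=u=\eta=0$ is the self-dual one, where $C$ is massless.

Suppose next that $\kappa<0$. As $z\to\infty$ we have $\Gamma_T\to\infty$ and
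$\Gamma_L\to\kappa$, since $zB\to\infty$. The function $\Gamma_T\Gamma_L+\eta^2$
then goes from $\Gamma_T(0)^2+\eta^2$ to $-\infty$, and it has a tachyonic zero
unless $\Gamma_T(0)=\eta=0$. In that exceptional case $\Gamma_L<0$ for all $z>0$,
which is again an instability. We conclude that the saddle point is free of
tachyons and ghosts if and only if all $\kappa_{ab}\geq0$.

The mass equation can be given in closed form. For $m_1-m_2<M<m_1+m_2$ we set
\begin{equation}
M^2=m_1^2+m_2^2-2m_1m_2\cos\theta=2m_1m_2(\cosh u-\cos\theta),\qquad
0<\theta<\pi .
\label{angle}
\end{equation}
At $z=-M^2$ we then have $K=m_1m_2|\alpha e^{\zeta}+(1-\alpha)e^{-\zeta}|^2$
with $\zeta=(u+i\theta)/2$. The integrals are elementary,
\begin{equation}
\int_0^1d\alpha\,\ln\frac{K}{m_1m_2}=2\,{\rm Re}\,(\zeta\coth\zeta-1),\qquad
B=\frac{\theta}{4\pi m_1m_2\sin\theta},\qquad \Delta B_0=\frac{u}{2\pi}.
\end{equation}
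At $\theta=0$ we find $\Gamma_T=\kappa+u\coth(u/2)-2>0$, so the range
(\ref{angle}) contains every possible pole. The pole is therefore determined by
\begin{equation}
\left[\kappa-2+\frac{u\sinh u+\theta\sin\theta}{\cosh u-\cos\theta}\right]
\left[\kappa+\frac{u\sinh u-u^2\theta^{-1}\sin\theta}{\cosh u-\cos\theta}\right]
+\eta^2=0 .
\label{pole}
\end{equation}
Since $F$ is monotonic, a root exists precisely when the left-hand side is
negative at the threshold $\theta=\pi$. This condition is a disk in the
$(\kappa,\eta)$ plane,
\begin{equation}
\left(\kappa+u\tanh\frac u2-1\right)^2+\eta^2<1 .
\label{disk}
\end{equation}
Equations (\ref{angle}), (\ref{pole}), and (\ref{disk}) give the large-$N$
spectrum of every off-diagonal channel for $\kappa\geq0$. For $u=\eta=0$ they
reduce to $(\theta/2)\cot(\theta/2)=1-\kappa/2$ with $\kappa<2$. This is the pole
of the massive $CP^{N-1}$ model \cite{massive}, whose mass parameter is our
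$\kappa/2\pi$.

Let us compare with the derivative expansion, which for $\eta=0$ gives
\begin{equation}
M_0^2=\frac{\Gamma_T(0)}{\Gamma_T'(0)}
=8m_1m_2\,\frac{(\kappa+u\coth u-1)\sinh^3u}{\sinh2u-2u}.
\end{equation}
At $\kappa=0$ this is the mass found in Ref.~\cite{ior}. The exact condition is
$\Gamma_T(0)=-\int d\alpha\,\ln(1-M^2/\omega)$, while
$\Gamma_T'(0)=\int d\alpha/\omega$. Using $v<-\ln(1-v)<v/(1-v)$ for $0<v<1$,
we obtain
\begin{equation}
\frac1{M_0^2}<\frac1{M^2}<\frac1{M_0^2}+\frac1{(m_1+m_2)^2}.
\label{twosided}
\end{equation}
Thus $M_0$ always overestimates the mass, and it is accurate only far below the
threshold.

In the purely radiative theory Eq.~(\ref{pole}) separates. With $U=u/2$ and
$\Theta=\theta/2$ it reads
\begin{equation}
\sinh U\,(U\cosh U-\sinh U)=\sin\Theta\,(\sin\Theta-\Theta\cos\Theta).
\label{rad}
\end{equation}
By Eq.~(\ref{disk}) the boson exists only for $U<U_c$, where $U_c\tanh U_c=1$.
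This means $U_c=1.1996\ldots$ and $m_1/m_2<11.01\ldots$. At larger mass ratios it
has dissolved into the continuum, although $M_0$ remains finite. Both sides of
Eq.~(\ref{rad}) are increasing, so $\Theta$ increases with $U$. Writing the
brackets as $\int_0^Uv\sinh v\,dv$ and $\int_0^\Theta v\sin v\,dv$, we get
\begin{equation}
\sinh^4U\int_0^1d\alpha\,\frac{2v\,\alpha^2}{\sinh2v}
\bigg|_{\sinh v=\alpha\sinh U}
=\sin^4\Theta\int_0^1d\alpha\,\frac{2v\,\alpha^2}{\sin2v}
\bigg|_{\sin v=\alpha\sin\Theta}.
\end{equation}
Both integrals start from $1/3$; the first decreases and the second increases.
Therefore $M^2/(m_1-m_2)^2=1+\sin^2\Theta/\sinh^2U$ decreases strictly, from $2$
at $U=0$ to $\coth^2U_c=U_c^2$ at the threshold. The radiative mass satisfies
\begin{equation}
U_c\,(m_1-m_2)<M_{\rm rad}<\sqrt2\,(m_1-m_2),
\label{radbound}
\end{equation}
and both constants are optimal. Since $F\geq\Gamma_T|_{\kappa=0}$ on the real
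axis, we also have $M\geq M_{\rm rad}$ for all $\kappa\geq0$ and all $\eta$.

The same method applies to the symmetric phase in 2+1 dimensions, where the
$\eta$ term is absent and $G(m^2)={\rm const}-m/4\pi$. Equation (\ref{quad}) and
the expression for $\Gamma_L$ in Eq.~(\ref{kernel}) are unchanged, with
\begin{equation}
B=\frac1{8\pi}\int_0^1\frac{d\alpha}{\sqrt K},\qquad
\Gamma_T=\kappa+\int_0^1d\alpha\,\sqrt K-\frac{m_1+m_2}{2}.
\end{equation}
Because $K^{-1/2}=\pi^{-1}\int_0^\infty dv\,v^{-1/2}(K+v)^{-1}$, the bubble is
again a positive superposition of $1/(z+\omega)$ with $\omega\geq\omega_0$.
Equation (\ref{herglotz}) holds with the corresponding weight, so $\Gamma_L$ has
no zero for $\kappa=0$ and $m_1\neq m_2$. The tachyon of Ref.~\cite{ior2} is
therefore an artifact of the truncation. The function $\Gamma_T$ is again
increasing, with ${\rm Im}\,\Gamma_T>0$ for ${\rm Im}\,z>0$. At
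$z=-(m_1-m_2)^2$ we have $\sqrt K=\alpha m_1+(1-\alpha)m_2$ and hence
$\Gamma_T=\kappa$. The only pole of the purely radiative theory is thus at
\begin{equation}
M_{\rm rad}=m_1-m_2\qquad\text{(2+1 dimensions)}
\label{threed}
\end{equation}
for every mass ratio.

We return to 1+1 dimensions and examine the UV behavior at finite $N$. From here
on $q=2$, with arbitrary $n_1$ and $n_2$. We set $(X_0,X_1,X_2)=(y,x_2,x_1)$, so
that $X_i$ couples the two blocks other than $i$, and $P=X_0X_1X_2$. The indices
$(i,j,k)$ denote a permutation of $(0,1,2)$, and a dot is the derivative with
respect to $t=(\ln\Lambda)/2\pi$. For
${\cal L}=\frac12({\cal G}_{IJ}\delta_{\mu\nu}+i{\cal B}_{IJ}\epsilon_{\mu\nu})
\partial_\mu\phi^I\partial_\nu\phi^J$, the one-loop equations are \cite{beta}
\begin{equation}
\dot{\cal G}_{IJ}={\rm Ric}_{IJ}-\tfrac14H_{IKL}H_J{}^{KL},\qquad
\dot{\cal B}=\tfrac12d^\dagger H,\qquad H=d{\cal B}.
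\end{equation}
The Ricci tensor contributes $N+n_i(X_i^2-X_j^2-X_k^2)/(2X_jX_k)$ to $\dot X_i$
\cite{arv}. The Maurer-Cartan equation gives, up to orientation,
$H=2h\,{\rm Im}\,{\rm tr}(j^{12}\wedge j^{20}\wedge j^{01})$. Here
$h=h_{12}+h_{20}+h_{01}$, where the last two coefficients are generated by the
flow and can be absorbed into $h_{12}$ and $\theta$ terms. In an orthonormal
frame $H$ has $4n_0n_1n_2$ independent components, each of square $h^2/2P$, and
each direction in the block of $X_i$ occurs in $2n_i$ of them. The flow of
${\cal B}$ is the gradient of $|H|^2/4=n_0n_1n_2h^2/2P$ in the norm
$|{\cal B}|^2=\sum_in_jn_kh_{jk}^2/X_i^2$. We obtain
\begin{equation}
\dot X_i=N+n_i\,\frac{X_i^2-X_j^2-X_k^2-h^2}{2X_jX_k},\qquad
\dot h=\frac hP\sum_in_iX_i^2 .
\label{rg}
\end{equation}
For $N\to\infty$ at fixed $X_i/N$ and $h/N$, these become $\dot x_a=N$ and
$\dot w=N(w^2-\delta^2)/(2x_1x_2)$. They are solved by Eq.~(\ref{moebius}) with
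constant $\delta$ and $\xi$, in agreement with the large-$N$ renormalization used
above. In particular, the purely radiative trajectory has $y=\delta^2/s\to0$,
which is the approach to the Grassmann manifold found in Ref.~\cite{ior}.

At any finite $N$, however, a solution of Eq.~(\ref{rg}) exists with positive
$X_i$ for all $t\geq0$ if and only if
\begin{equation}
h=0,\qquad |x_1-x_2|\leq y\leq x_1+x_2 ,
\label{cone}
\end{equation}
and in that case it is asymptotically free. The torsion-free flow was described
through its phase portrait in Ref.~\cite{grama}, and flows with torsion have been
studied in Refs.~\cite{oss,torsion,dorfman}. Since our mass bound rests on
Eq.~(\ref{cone}), we give a complete direct proof.

We first take $h=0$, which is preserved by the flow, and define
$T_i=X_i-X_j-X_k$. Equation (\ref{rg}) factorizes as
\begin{equation}
\dot T_i=\frac{T_i}{2P}\left[n_iX_i(X_i+X_j+X_k)+n_jX_j(X_i+X_j-X_k)
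+n_kX_k(X_i-X_j+X_k)\right],
\end{equation}
so the sign of each $T_i$ is preserved. If all $T_i\leq0$, the $X_i$ are the
sides of a triangle, and the law of cosines gives
\begin{equation}
N-n_i\leq\dot X_i\leq N+n_i .
\label{linear}
\end{equation}
The solution then exists for all $t\geq0$, and every $X_i$ tends to infinity. If
some $T_i>0$, then $\dot X_i>N+n_i$ and hence $X_i\geq(N+n_i)\tau$, where
$\tau=t+X_i(0)/(N+n_i)$. The positive quantity $V=T_i/(X_jX_k)$ obeys
\begin{equation}
\frac{\dot V}{V}=-\frac{N-n_i}{X_i}
+\frac{V}{2X_i}\left[n_iX_i+n_j(X_i-X_k)+n_k(X_i-X_j)\right]
\geq-\frac\gamma\tau+\frac{n_i}2V,
\end{equation}
with $\gamma=(N-n_i)/(N+n_i)<1$. The derivative of $(\tau^\gamma V)^{-1}$ is
thus at most $-n_i\tau^{-\gamma}/2$, whose integral diverges. Since $V$ stays
positive, the solution must end at a finite $t$.

Next we take $h\neq0$, say $h>0$, and assume that the solution exists for all
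$t\geq0$. We use the standard monotonicity of the generalized scalar curvature
\cite{osw}, which is proportional to
\begin{equation}
{\cal S}=\sum_i\frac{N}{n_iX_i}-\frac{\sum_iX_i^2+h^2}{2P}.
\end{equation}
With $r_i=\dot X_i/X_i$ one checks that
$X_i\,\partial{\cal S}/\partial X_i=-r_i/n_i$. It follows that
$\dot{\cal S}\leq-\sum_ir_i^2/n_i$ and, by homogeneity,
${\cal S}=\sum_ir_i/n_i+h^2/P$. If ${\cal S}$ were ever negative, the Schwarz
inequality would give $\dot{\cal S}\leq-{\cal S}^2/3$ from then on, and
${\cal S}$ would diverge at a finite $t$. Hence ${\cal S}\geq0$. Ordering the
couplings as $X_-\leq X_m\leq X_+$, we deduce $X_+^2+h^2\leq6NX_+X_m$, and
therefore $h\leq6NX_m$. Any $X_i$ that does not exceed both of the others has
$\dot X_i\leq N$. So $X_m\leq N\tau$ and $h\leq6N^2\tau$, where now
$\tau=t+X_m(0)/N$. Since $\dot h/h\geq1/X_-$, we have
$\int dt/X_-\leq\ln\tau+{\rm const}$. There must then be arbitrarily large $t$ at
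which $X_-\geq\tau/2$, and at these values
\begin{equation}
\varphi\equiv h\prod_iX_i^{-n_i/N}\leq12N^2 .
\label{phi}
\end{equation}
On the other hand, Eq.~(\ref{rg}) gives
\begin{equation}
N\frac{\dot\varphi}{\varphi}=\frac{Q+h^2\sum_in_i^2}{2P},\qquad
Q=\sum_i\left[(N^2-2n_jn_k)X_i^2-2Nn_iX_jX_k\right].
\end{equation}
The form $Q$ has determinant $4n_0n_1n_2(N^3-2n_0n_1n_2)$, which is positive for
all positive real $n_i$. At $n_0=n_1=n_2=1$ its eigenvalues are $1,10,10$, so by
continuity it is always positive definite. Thus $Q\geq cX_+^2$ with $c>0$, and
$\dot\varphi/\varphi\geq c/(2NX_-)\geq c/(2N^2\tau)$. This forces
$\varphi\to\infty$, contradicting Eq.~(\ref{phi}), and completes the proof of
Eq.~(\ref{cone}).

Let us draw the consequences for the gauge bosons. The purely radiative theory
has $y=\delta^2/s<|\delta|$, so it violates Eq.~(\ref{cone}) for every finite $N$
whenever $x_1\neq x_2$. On an asymptotically free trajectory,
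Eq.~(\ref{linear}) gives $\liminf y/x_a\geq(n_1+n_2)/2N$. The flow therefore
never approaches the Grassmann manifold at $y=0$, as one also expects from the
general restriction on collapse in Ref.~\cite{bls}. The UV enhancement to
$U(n_1+n_2)$ occurs only if $N\to\infty$ is taken before $\Lambda\to\infty$.

To translate Eq.~(\ref{cone}) into the large-$N$ parameters, we note from
Eq.~(\ref{moebius}) that $h=0$ is equivalent to $\eta=0$, and that then
\begin{equation}
y-|\delta|=\frac{(s-|\delta|)(\xi-|\delta|)}{s+\xi},\qquad
s-y=\frac{s^2-\delta^2}{s+\xi}.
\end{equation}
The resulting condition does not involve $N$ or $\Lambda$. The large-$N$ theories
which are limits of one-loop asymptotically free ones are exactly those with
\begin{equation}
\eta=0,\qquad\kappa\geq u .
\end{equation}
For $\eta=0$ the mass increases with $\kappa$. Whenever the $C$ boson exists, it
therefore obeys $M\geq M_*$, where $M_*$ is given by Eq.~(\ref{angle}) and
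\begin{equation}
u\,(e^u-\cos\theta)+\theta\sin\theta=2(\cosh u-\cos\theta).
\end{equation}
The bound is attained by the K\"ahler metrics $y=|x_1-x_2|$. Near the self-dual
point, Eq.~(\ref{twosided}) with $\kappa=u$ yields
\begin{equation}
M^2\geq M_*^2=3\,(m_1^2-m_2^2)\left[1+O(u)\right].
\label{lower}
\end{equation}
The smallest allowed mass thus vanishes as the square root of the splitting, and
it exceeds $M_{\rm rad}$ by the large factor $\sqrt{3/u}$. Moreover,
Eq.~(\ref{disk}) with $\kappa\geq u$ requires $u<1+e^{-u}$. No such theory
contains a $C$ boson once $m_1/m_2$ reaches $3.591\ldots$.

We have determined the full off-diagonal gauge boson propagators of the
large-$N$ flag manifold models with fixed block sizes. Each stable channel
contains at most one particle, whose mass solves Eq.~(\ref{pole}). The purely
radiative mass obeys the optimal bounds (\ref{radbound}) in 1+1 dimensions and
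the exact relation (\ref{threed}) in 2+1 dimensions. For two sectors, one-loop
asymptotic freedom requires a bare mass term for $C$ and raises the minimal mass
to Eq.~(\ref{lower}).

We note that $C$ is charged under the unbroken gauge group. In 1+1 dimensions it
is confined by a linear potential of order $1/N$, just as the scalars are
\cite{witten}. The mass $M$ is therefore a constituent mass on the same footing
as $m_a$, and $2M$ is the large-$N$ threshold of the gauge invariant $C\bar C$
states.

Finally, we mention two limitations of the finite-$N$ analysis. First, it uses
the one-loop $\beta$ functions. We expect higher loops to shift the boundary
$\kappa=u$ only by terms that vanish as $N\to\infty$, but we have not proved
this. Second, it is restricted to two sectors. For flag manifolds with many
blocks, solutions with torsion that extend to the UV have recently been
constructed \cite{dorfman}, so Eq.~(\ref{cone}) cannot extend unchanged.
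Equations (\ref{pole}) and (\ref{disk}) hold for any number of sectors, and they
would turn a classification of those flows into mass bounds in the same way.

\end{document}
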